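\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ha}{\mathcal{A}}
\newcommand{\hf}{\mathcal{F}}
\newcommand{\hg}{\mathcal{G}}
\newcommand{\hk}{\mathcal{K}}
\newcommand{\hw}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{The Matching Problem in Random Hypergraphs\\ for All Matching Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k$ and let $\hk_p(n,k)$ be the binomial random $k$-uniform hypergraph. We prove that if $p\ge C\log n/n^{k-1}$, then with high probability, for every $s\le n/k-1$, each largest subhypergraph without $s+1$ pairwise disjoint edges consists either of all edges meeting some $s$ vertices or of all edges inside some $k(s+1)-1$ vertices. The order of $p$ is best possible. In the range of $s$ where the first construction is asymptotically larger, a large constant average degree suffices. The main new tool is a deterministic spectral condition for perfect matchings, which applies to hypergraphs of logarithmic degree.
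\end{abstract}

\section{Introduction}
Fix $k\ge2$. Let $\hk_p=\hk_p(n,k)$ be the random $k$-graph that contains each member of $\binom{[n]}k$ independently with probability $p$. We write
\[
D=pn^{k-1},
\]
so that the expected degree of a vertex is about $D/(k-1)!$. The \emph{matching number} $\nu(\hf)$ is the largest number of pairwise disjoint edges of $\hf$. Call $\hf\subset\hk_p$ \emph{$s$-extremal} if it has maximum size subject to $\nu(\hf)\le s$. Frankl, Nie and Wang \cite{FNW} asked for the size and structure of the $s$-extremal subhypergraphs. In this paper we determine their structure for all $s$.

For $p=1$ the expected answer is a classical conjecture.

\vspace{5pt}
{\bf\noindent Erd\H{o}s Matching Conjecture \cite{E}.} If $n\ge k(s+1)$, $\hf\subset\binom{[n]}k$ and $\nu(\hf)\le s$, then
\[
|\hf|\le\max\left\{\binom nk-\binom{n-s}k,\ \binom{k(s+1)-1}k\right\}.
\]

The two terms come from constructions that are available for every $p$:
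\begin{align}
\hk_p(\hat S)&=\{E\in\hk_p\colon E\cap S\ne\emptyset\},& |S|&=s,\label{cover}\\
\hk_p[Q]&=\{E\in\hk_p\colon E\subset Q\},& |Q|&=k(s+1)-1.\label{clique}
\end{align}
The second overtakes the first at $s\approx\beta n$, where $\beta=\beta(k)$ is the unique root of $1-(1-\beta)^k=(k\beta)^k$ in $(0,1/k)$.

The conjecture was proved for $k=2$ by Erd\H{o}s and Gallai \cite{EG}, for $n\ge(2s+1)k-s$ by Frankl \cite{F}, and for $n\ge\frac53sk$ and large $s$ by Frankl and Kupavskii \cite{FK}. For $s\ge s_0(k)$, Cao, Liu and Zhang \cite{CLZ} recently reached $n\ge(k+1)s$, and Chi, Sun and Wang \cite{CSW} then proved it for all $n\ge k(s+1)$.

For $p<1$, the case $s=1$ was studied by Balogh, Bohman and Mubayi \cite{BBM} and by Hamm and Kahn \cite{HK}. For general $s$ the following is known.

\begin{thm}[\cite{FNW}]\label{thm:FNW}
If $n\ge200k^3s$ and $p\ge64ks\log n/\binom{n-1}{k-1}$, then with high probability (w.h.p.) every $s$-extremal subhypergraph of $\hk_p$ has the form \eqref{cover}.
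\end{thm}

The same paper lowers the bound on $n$ to roughly $k^2s$ for larger $p$, and finds the asymptotic size for all $s$ when $k=2$. Its hypergraph results allow $k$ to grow with $n$, which we do not. For graphs, Raz \cite{R} used the Tutte--Berge formula to find the exact structure for all $s$ when $p\ge8\log n/n$. Our main result does this for every uniformity.

\begin{thm}\label{thm:main}
For every $k\ge2$ there is $C$ such that the following holds w.h.p.\ if $p\ge C\log n/n^{k-1}$. For every $s$ with $1\le s\le n/k-1$, every $s$-extremal subhypergraph of $\hk_p$ has the form \eqref{cover} or \eqref{clique}.
\end{thm}

Below the crossing point the logarithm is not needed.

\begin{thm}\label{thm:main-2}
For every $k\ge2$ and $\eps>0$ there is $C$ such that the following holds w.h.p.\ if $p\ge C/n^{k-1}$. For every $s$ with $1\le s\le(\beta-\eps)n$, every $s$-extremal subhypergraph of $\hk_p$ has the form \eqref{cover}.
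\end{thm}

The constant $\beta$ is best possible, since \eqref{clique} is larger than \eqref{cover} for $s\ge(\beta+\eps)n$ and large $C$. For fixed $k$, the bound on $p$ improves that of Theorem \ref{thm:FNW} by a factor of order $s\log n$. In Theorem \ref{thm:main}, on the other hand, the logarithm is necessary.

\begin{prop}\label{prop}
There is $C=C(k)$ such that if $C\le D\le\frac{\log n}{4k}$, then w.h.p.\ the conclusion of Theorem \ref{thm:main} fails for some $s$.
\end{prop}

The main difficulty in Theorem \ref{thm:main} lies in the case \eqref{clique}. There we need a perfect matching in a subhypergraph whose vertices and edges are chosen after $\hk_p$ is revealed. Johansson, Kahn and Vu \cite{JKV} showed that $\hk_p$ itself has a perfect matching when $k\mid n$ and $D\ge C\log n$. For subhypergraphs, the theorem of Ferber and Kwan \cite{FeK} needs $p$ to be larger than $n^{-k/2}$, and they point out that absorbers of bounded size do not exist below this density. The pseudorandom criterion of H\`an, Han and Morris \cite{HHM} also relies on such absorbers. We use a different method, which gives a deterministic statement.

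Let $V_1,\ldots,V_k$ be disjoint $n$-sets. For $w\colon V_1\times\cdots\times V_k\to\mathbb R$ and a vertex $v$, define
\[
d_w(v)=n^{1-k}\sum_{e\ni v}w(e),\qquad
\|w\|=n^{1-k}\max\Big|\sum_ew(e)\,\xi_1(e_1)\cdots\xi_k(e_k)\Big|.
\]
The maximum is over all $\xi_i\in\mathbb R^{V_i}$ such that some two of the $\xi_i$ have Euclidean norm at most $1$ and the others have entries in $[-1,1]$. The constant function $1$ has norm $1$. For $k=2$ this is the normalized operator norm. In general it is a variant of the hypergraph eigenvalue of Friedman and Wigderson \cite{FW}.

\begin{thm}\label{thm:main-3}
For all $k\ge2$ and $K\ge2$ there is $\eps>0$ such that the following holds for large $n$. Let $x,y\colon V_1\times\cdots\times V_k\to[0,\infty)$ satisfy $x\le Ky$ and
\begin{itemize}
\item[(i)] $|d_x(v)-1|\le\eps$ and $d_y(v)\le K$ for every vertex $v$,
\item[(ii)] $\|x-1\|\le\eps$, and
\item[(iii)] $\|y-1\|\le\eps/\sqrt{\log n}$.
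\end{itemize}
Then the $k$-graph $\{e\colon x(e)>0\}$ has a perfect matching.
\end{thm}

In particular, a nearly regular $k$-partite $k$-graph $\hg$ of density $p$ has a perfect matching as soon as $\|\one_\hg/p-1\|\le\eps/\sqrt{\log n}$. Random $k$-graphs satisfy this for $D\ge C\log n$. Thus we obtain a pseudorandomness condition, of the kind asked for by Ehard, Glock and Joos \cite{EGJ}, that implies the Johansson--Kahn--Vu theorem on perfect matchings.

For a $k$-graph $\hf$, let $\hf(\hat S)$, $\hf(\bar S)$ and $\hf[S]$ be the families of edges that meet $S$, avoid $S$ and lie in $S$, respectively. The set covered by a matching $M$ is $V(M)$. We write $a=b\pm c$ for $|a-b|\le c$. Unless stated otherwise, implicit constants depend only on $k$.

\section{An approximate result and the outline of the main proof}
We use Bernstein's inequality, the bounded differences inequality, and the following form of Chernoff's bound (see \cite{JLR}). If $X$ is a sum of independent $[0,1]$-valued variables and $\E X\le\mu\le t$, then
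\begin{equation}\label{chernoff}
\Pr(X\ge t)\le(\eu\mu/t)^t.
\end{equation}
We also need the following three theorems.

\begin{thm}[{\cite[Theorem 1.2]{CSW}}]\label{thm:CSW}
Let $0<x\le1/k$, and let $X_1,\ldots,X_k$ be independent copies of a random variable $X\ge0$ with $\E X\le x$. Then
\[
\Pr(X_1+\cdots+X_k\ge1)\le\max\{1-(1-x)^k,(kx)^k\}.
\]
If equality holds, then either $x\le\beta$ and $X$ is Bernoulli with mean $x$, or $x\ge\beta$ and $kX$ is Bernoulli with mean $kx$.
\end{thm}

\begin{thm}[\cite{K}]\label{thm:Kahn}
For every $\eps>0$ there is $\delta=\delta(k,\eps)>0$ with the following property. Suppose that the edges of a $k$-graph $\hf$ have nonnegative weights of total $T$. If the edges through each vertex have total weight at most $1$, and the edges through each pair of vertices have total weight at most $\delta$, then $\nu(\hf)\ge(1-\eps)T$.
\end{thm}

\begin{thm}[\cite{H}]\label{thm:Haxell}
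Let every edge of a $k$-graph have exactly one vertex in $S$. Suppose that for every nonempty $S'\subset S$ and every $T$ disjoint from $S$ with $|T|\le(2k-3)(|S'|-1)$, some edge meets $S'$ and avoids $T$. Then there is a matching covering $S$.
\end{thm}

Let $C_0=C_0(k)$ be a sufficiently large constant and put
\[
\lambda=C_0\big(D^{-1/2}+n^{-1}\big).
\]
An \emph{ordered edge} is a tuple $(v_1,\ldots,v_k)$ with $\{v_1,\ldots,v_k\}\in\hk_p$.

\begin{lem}\label{lem-random}
If $\lambda\le1/4$, then w.h.p.\ the following hold.
\begin{itemize}
\item[(P1)] Every $A_1\times\cdots\times A_k\subset[n]^k$ contains $p|A_1|\cdots|A_k|\pm\lambda Dn$ ordered edges.
\item[(P2)] For every $X\subset[n]$, at most $D|X|(8|X|/n+\lambda)$ edges have two or more vertices in $X$.
\end{itemize}
\end{lem}
\begin{proof}
The count in (P1) is a sum of independent variables in $[0,k!]$. Its mean is $p\prod|A_i|\pm k^2D$ and is at most $Dn$. By Bernstein's inequality it differs from its mean by more than $\lambda Dn/2$ with probability at most $4^{-kn}$. There are $2^{kn}$ choices of the sets.

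For (P2), let $|X|=j=tn$. The count has mean at most $Djt/2$. By \eqref{chernoff}, the failure probability is at most $\eu^{-C_0\sqrt Dj}$ if $t\ge\lambda^2$, and at most $t^{C_0\sqrt Dj/4}$ if $t<\lambda^2$. Since $1/D\le\lambda^2\le1/16$, both bounds are at most $(t/\eu^3)^{2j}$. The union bound gives $\sum_{j=1}^n(j/(\eu^5n))^j=o(1)$.
\end{proof}

From now on we assume that $\hk_p$ satisfies (P1) and (P2). By (P2), any two vertices lie in at most $3\lambda D$ common edges. We mostly use (P2) in the following form.

\begin{fact}\label{fact}
For all $\gamma,\theta>0$ there is $\delta>0$ such that the following holds if $\lambda\le\delta$. If $|X|,|Y|\le\delta n$ and at least $\gamma D|Y|$ edges have two or more vertices in $X\cup Y$, then $|Y|\le\theta|X|$.
\end{fact}
\begin{proof}
Otherwise $0<|X\cup Y|\le(1+1/\theta)|Y|$, and (P2) gives $\gamma\le17\delta(1+1/\theta)$.
\end{proof}

\begin{lem}\label{lem-stars}
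For all $\gamma,\theta>0$ there is $\delta>0$ such that the following holds if $\lambda\le\delta$. Let $S$ and $X$ be disjoint sets of size at most $\delta n$. For each $v\in S$, let $\ha_v$ be a family of at least $\gamma D$ edges $E\in\hk_p$ with $E\cap S=\{v\}$. Then $\bigcup_v\ha_v$ contains a matching of size at least $|S|-\theta|X|$ that avoids $X$.
\end{lem}
\begin{proof}
Let $Y$ be the set of $v\in S$ for which at least $\gamma D/2$ members of $\ha_v$ meet $X$. By Fact \ref{fact}, $|Y|\le\theta|X|$. Discard all edges that meet $X\cup Y$. Let $\emptyset\ne S'\subset S\setminus Y$, and suppose that a set $T$ disjoint from $S\setminus Y$ meets all remaining edges through $S'$. Then at least $\gamma D|S'|/2$ edges have two or more vertices in $S'\cup T$. If $|T|\le2k|S'|$, then Fact \ref{fact} gives $|S'|\le|T|/(3k)$, which is impossible. So Theorem \ref{thm:Haxell} gives a matching covering $S\setminus Y$.
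\end{proof}

We now prove an approximate version of Theorem \ref{thm:main}. The passage through fractional covers and weak limits follows the treatment of $p=1$ in \cite{AFHRRS,CLZ,CSW}. This is the only place where Theorem \ref{thm:CSW} is used.

\begin{lem}\label{lem-stab}
Let $\delta>0$ and let $\lambda$ be sufficiently small. If $1\le s\le n/k-1$ and $\hf$ is $s$-extremal, then one of the following holds.
\begin{itemize}
\item[(a)] $s\le(\beta+\delta)n$ and $|\hf\triangle\hk_p(\hat S_0)|\le\delta Dn$ for some $s$-set $S_0$.
\item[(b)] $s\ge(\beta-\delta)n$ and $|\hf\triangle\hk_p[U_0]|\le\delta Dn$ for some $ks$-set $U_0$.
\end{itemize}
\end{lem}
\begin{proof}
Otherwise there is a sequence of counterexamples, all satisfying (P1) and (P2), with $\lambda\to0$ and $s/n\to x\in[0,1/k]$. By (P1), any $o(n)$ vertices meet $o(Dn)$ edges. The vertices of a maximal matching meet all edges of $\hf$, so (a) eventually holds if $x=0$. Assume that $x>0$.

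Let $L=\lambda^{-1/2}$. Maximize the total weight of a fractional matching of $\hf$ in which every edge has weight at most $L/D$. Each pair of vertices receives weight at most $3\lambda L=o(1)$, so by Theorem \ref{thm:Kahn} the maximum is at most $s+o(n)$. Linear programming duality gives $z\colon[n]\to[0,1]$ such that, with $z(E)=\sum_{v\in E}z(v)$,
\[
\sum_vz(v)+\frac LD\sum_{E\in\hf}\max\{0,1-z(E)\}\le s+o(n).
\]
Consequently,
\begin{equation}\label{few}
|\{E\in\hf\colon z(E)\le1-\theta\}|=o(Dn)\quad\text{for every fixed }\theta>0.
\end{equation}
Along a subsequence, the value of $z$ at a random vertex converges in distribution to some $X$ with $\E X\le x$. Let $\psi$ be continuous on $[0,1]^k$. Approximating $\psi$ by step functions and using (P1), we see that the sum of $\psi(z(v_1),\ldots,z(v_k))$ over all ordered edges is $(\E\psi(X_1,\ldots,X_k)+o(1))Dn$. Together with \eqref{few} this gives
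\[
k!\,|\hf|\le\big(\Pr(X_1+\cdots+X_k\ge1-2\theta)+o(1)\big)Dn.
\]
On the other hand, comparing $\hf$ with \eqref{cover} and \eqref{clique} gives
\[
k!\,|\hf|\ge\big(\max\{1-(1-x)^k,(kx)^k\}-o(1)\big)Dn.
\]
Letting $\theta\to0$, we find that $X$ attains equality in Theorem \ref{thm:CSW}.

In the first equality case, let $S_0$ consist of the $s$ vertices with the largest values of $z$. All but $o(n)$ of the other vertices have $z(v)\le1/(2k)$, so $|\hf\setminus\hk_p(\hat S_0)|=o(Dn)$ by \eqref{few}. Since $|\hf|\ge|\hk_p(\hat S_0)|$, (a) eventually holds.

In the second case, let $U_0$ consist of the $ks$ vertices with the largest values. Apart from $o(n)$ vertices, we have $z\le1/k+1/(2k^2)$ on $U_0$ and $z\le1/(2k^2)$ outside $U_0$. Hence all but $o(Dn)$ edges $E\not\subset U_0$ have $z(E)\le1-1/(2k)$, and (b) follows in the same way. Both cases contradict the choice of the sequence.
\end{proof}

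It remains to make (a) and (b) exact. In both cases we first replace $S_0$ or $U_0$ by a nearby set in which every vertex has large degree. We then show that a matching of $q$ exceptional edges raises the matching number by about a constant multiple of $q$. The exceptional edges are too few to justify this cost.

In case (a), a large matching leaves linearly many vertices uncovered, and Lemma \ref{lem-stars} is enough to build it. This is done in Section \ref{sec:cover}. In case (b) we cannot afford to waste even $k$ vertices. There we need Theorem \ref{thm:main-3}, which is proved in Section \ref{sec:pm} and applied in Section \ref{sec:main}.

\section{Proof of Theorem \ref{thm:main-2} and Proposition \ref{prop}}\label{sec:cover}

\begin{lem}\label{lem-cover}
Let $\delta$ be sufficiently small in terms of $k$, and let $\lambda\le\delta$. If $\hf$ is $s$-extremal and satisfies (a), then $\hf$ has the form \eqref{cover}.
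\end{lem}
\begin{proof}
Put $\kappa=2^{1-k}/k!$, $\gamma=\kappa/(10k)$ and $c=(1-k\beta)/4$. Choose $\eps$ small in terms of $k$, and then $\delta$ small in terms of $\eps$. Let $S$ minimize $|\hf(\bar S)|+\gamma D|S|$, and put $r=|S|$. Removing or adding one vertex shows that
\begin{itemize}
\item[(i)] each $v\in S$ lies in at least $\gamma D$ edges $E\in\hf$ with $E\cap S=\{v\}$, and
\item[(ii)] $\hf(\bar S)$ has maximum degree at most $\gamma D$.
\end{itemize}
Let $Y=S_0\setminus S$. Comparing $S$ with $S_0$ gives
\[
|\hf(\bar S)|+\gamma D|S\setminus S_0|\le\delta Dn+\gamma D|Y|.
\]
In particular $r\le s+\delta n/\gamma\le n/2$. By (P1) and (a), at least $\kappa D|Y|-2\delta Dn$ edges of $\hf(\bar S)$ meet $Y$. It follows that $|S\triangle S_0|=O(\delta n)$.

Next we reserve a set $R\subset[n]\setminus S$. For each $v\in S$ fix $\lceil\gamma D\rceil$ edges as in (i). Put each vertex outside $S$ into $R$ independently with probability $c/4$. Say that $v$ \emph{fails} if fewer than $\gamma'D$ of its fixed edges lie in $R\cup\{v\}$, where $\gamma'=(c/4)^{k-1}\gamma/2$. Since codegrees are at most $3\lambda D$, the bounded differences inequality shows that $v$ fails with probability $\exp(-\Omega(1/\lambda))$. For every $v$ that fails, add to $R$ the other vertices of its fixed edges. As $1/\lambda=\Omega(D^{1/k})$, the expected size of $R$ is at most $cn$. So we may fix $R$ with $|R|\le cn$ such that every $v\in S$ lies in at least $\gamma'D$ edges of $\hf[R\cup\{v\}]$.

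Let $M$ be a matching in $\hf(\bar S)$ of size $q=\min\{\nu(\hf(\bar S)),\lfloor\eps n\rfloor\}$, and let $X=V(M)$. Let $M'$ be a maximal matching among the edges of $\hf$ that avoid $R\cup X$ and have exactly one vertex in $S$. Put $S'=S\setminus V(M')$. The set $W$ of vertices outside $S\cup R\cup X\cup V(M')$ has size at least $n-kr-cn-k\eps n\ge cn$.

If $|S'|>\eps n$, then by (P1) more than $\delta Dn$ edges of $\hk_p$ have one vertex in $S'\cap S_0$ and the others in $W$. One of them belongs to $\hf$, contradicting the maximality of $M'$. Thus $|S'|\le\eps n$. By Lemma \ref{lem-stars} with $\theta=1/(2k)$, there is a matching of size at least $|S'|-q/2$ in $\hf[S'\cup R]$ that avoids $X$. Adding $M$ and $M'$ to it, we obtain
\[
s\ge r+q/2.
\]
So $q\le2(s-r)=O(\delta n)$, and therefore $q=\nu(\hf(\bar S))$. Every edge of $\hf(\bar S)$ meets $X$, so (ii) gives $|\hf(\bar S)|\le kq\gamma D\le\kappa D(s-r)/5$.

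By (P1), $|\hk_p(\bar S)|\ge\kappa Dn/4$. By averaging, some $s-r$ vertices outside $S$ meet at least $\kappa D(s-r)/4$ of these edges. If $r<s$, then adding these vertices to $S$ gives a family of the form \eqref{cover} that is larger than $\hf$. Hence $r=s$ and $q=0$. Thus $\hf\subset\hk_p(\hat S)$, and equality holds because $\hf$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
Choose $\delta<\eps$ small enough for Lemma \ref{lem-cover}. For large $C$ and $n$, Lemmas \ref{lem-random} and \ref{lem-stab} apply. Since $s\le(\beta-\eps)n$ excludes (b), Lemma \ref{lem-cover} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We adapt the example of Raz \cite{R}. Let $X$ count the components of $\hk_p$ that consist of two edges with exactly one common vertex. Then $\E X=\Omega(nD^2\eu^{-2kD})\to\infty$. Distinct components are disjoint, and the probability that two disjoint candidates both occur is $(1-p)^{-O(n^{k-2})}=1+o(1)$ times the product of their probabilities. By Chebyshev's inequality, $X\ge2$ w.h.p.

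Take $s=\nu(\hk_p)$, so that $\hk_p$ itself is $s$-extremal. A maximum matching misses at least $2(k-1)\ge k$ non-isolated vertices. Thus there are at least $k(s+1)$ non-isolated vertices, so $s\le n/k-1$ and $\hk_p$ does not have the form \eqref{clique}. By (P1), every set of at least $n/2$ vertices contains an edge, so $\hk_p$ does not have the form \eqref{cover} either.
\end{proof}

\section{Proof of Theorem \ref{thm:main-3}}\label{sec:pm}
In this section implicit constants may depend on $k$ and $K$, but not on $\eps$. Let $V=V_1\cup\cdots\cup V_k$, $\hg=\{e\colon x(e)>0\}$ and $\Lambda=\eps/\sqrt{\log n}$. We regard tuples also as sets, and write $\nu(U)$ for $\nu(\hg[U])$.

We shall show that a random half of $V$ has a perfect matching with probability greater than $1/2$. Then some half and its complement both have one. To this end we follow the number of unmatched vertices in a random set $U$ as its size grows. Adding an edge of $\hg$ to $U$ never increases this number. By (ii), it then decreases on average when a random tuple is added, at a rate proportional to its sensitivity to that tuple. By (iii), unmatched vertices force this sensitivity to be large.

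\begin{lem}\label{lem-sample}
Fix $i$. For $l\ne i$, let $A_l\subset V_l$ be independent uniformly random sets of prescribed sizes, each at least $n/5$. With probability at least $1-n^{-10}$, for every $v\in V_i$ the average of $x$ over $\{v\}\times\prod_{l\ne i}A_l$ is $1\pm\sqrt\eps$.
\end{lem}
\begin{proof}
Let $\alpha_ln$ be the prescribed sizes. First put each vertex of $V_l$ into $A_l$ independently with probability $\alpha_l$. Fix $v$, and let $Y$ be $n^{1-k}$ times the sum of $x$ over $\{v\}\times\prod A_l$. Then $\E Y=d_x(v)\prod\alpha_l$. A vertex $u$ affects $Y$ by at most $Kc_u$, where $c_u=n^{1-k}\sum_{e\ni u,v}y(e)$. Taking $\xi_i=\one_{\{v\}}$ in (iii) shows that $(c_u-1/n)_{u\in V_l}$ has Euclidean norm at most $\Lambda$. Hence $\sum_uc_u^2=O(\Lambda^2)$. By the bounded differences inequality,
\[
\Pr\big(|Y-\E Y|>5^{-k}\sqrt\eps\big)\le2\exp(-\Omega(\eps/\Lambda^2))=2n^{-\Omega(1/\eps)}.
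\]
Now sum over $v$ and condition on the sizes, which take the prescribed values with probability at least $(n+1)^{-k}$.
\end{proof}

Let $H$ be the space of complex functions on $2^V$, with $\langle\varphi,\psi\rangle=\sum_U\overline{\varphi(U)}\psi(U)$. It is a tensor product of copies of $\mathbb C^2$, one for each vertex. For a $2\times2$ matrix $B$, let $B_v$ be the operator on $H$ that acts as $B$ on the factor of $v$. Operators at distinct vertices commute. We need the two contractions given by
\[
(A_v\varphi)(U)=\one[v\notin U]\,\varphi(U\cup\{v\}),\qquad(P_v\varphi)(U)=\one[v\notin U]\,\varphi(U).
\]
The next lemma is the reason for our choice of norm.

\begin{lem}\label{lem-op}
Let $i\ne j$, and let $\varphi_u,\psi_v\in H$ for $u\in V_i$ and $v\in V_j$. For $l\ne i,j$, let $B^l$ be a $2\times2$ matrix of operator norm at most $1$. Then for every $w$,
\[
\Big|\sum_ew(e)\Big\langle\varphi_{e_i},\prod_{l\ne i,j}B^l_{e_l}\,\psi_{e_j}\Big\rangle\Big|
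\le2^kn^{k-1}\|w\|\Big(\sum_u\|\varphi_u\|_2^2\Big)^{1/2}\Big(\sum_v\|\psi_v\|_2^2\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
By the singular value decomposition, each $B^l$ is the average of two unitary matrices. The sum is linear in each $B^l$, so we may assume that all $B^l$ are unitary. Then $H$ has an orthonormal basis of common eigenvectors $\omega$, say $B^l_v\omega=\theta_v(\omega)\omega$ with $|\theta_v(\omega)|=1$ for $v\in V_l$. In coordinates with respect to this basis, the sum equals
\[
\sum_\omega\sum_ew(e)\,\overline{\varphi_{e_i}(\omega)}\,\psi_{e_j}(\omega)\prod_{l\ne i,j}\theta_{e_l}(\omega).
\]
Splitting each factor into real and imaginary parts, we bound the absolute value of the inner sum by $2^kn^{k-1}\|w\|(\sum_u|\varphi_u(\omega)|^2)^{1/2}(\sum_v|\psi_v(\omega)|^2)^{1/2}$. The lemma follows by Cauchy--Schwarz.
\end{proof}

Fix integers $m_1,\ldots,m_k\in[n/5,3n/5]$ and an integer $a$. Let $U$ be a uniformly random set with $m_l$ vertices in each $V_l$. Choose $e_l\in V_l\setminus U$ uniformly and independently, and put
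\[
e=(e_1,\ldots,e_k),\qquad U_i=U\cup\{e_1,\ldots,e_i\}\quad(0\le i\le k).
\]
Then $U_i$ is uniform on the family $\mathcal U_i$ of sets with the corresponding part sizes. The sizes of the families $\mathcal U_i$ are within a constant factor of each other. Define
\[
\Delta=\one[\nu(U_k)\ge a+1]-\one[\nu(U_0)\ge a],\qquad\Phi=\Pr(\Delta\ne0)=\E\Delta^2.
\]

\begin{lem}\label{lem-key}
We have
\begin{equation}\label{key1}
\Phi\le2\,\E\Delta+O(n^{-10}).
\end{equation}
Moreover, if $j=m_1+1-a\ge1$, then
\begin{equation}\label{key2}
\Pr\big(\nu(U_1)=\nu(U_k)=a\big)=O\big((1+\Lambda^2n/j)\Phi+n^{-10}\big).
\end{equation}
\end{lem}
\begin{proof}
Write $\Delta=\Delta_1+\cdots+\Delta_k$, where $\Delta_1=\E[\Delta\mid U,e_1]$ and
\[
\Delta_i=\E[\Delta\mid U,e_1,\ldots,e_i]-\E[\Delta\mid U,e_1,\ldots,e_{i-1}]\quad(i\ge2).
\]
Then $\sum_i\E\Delta_i^2=\Phi$. Since $|\Delta|=\Delta^2$, we also have $\E|\Delta_i|\le2\Phi$. For $i\ge2$ the term $\one[\nu(U_0)\ge a]$ cancels in $\Delta_i$. So for every $i$, the variable $\Delta_i$ is determined by $U_{i-1}$ and $e_i$. Write $\Delta_i=\varphi^i_{e_i}(U_{i-1})$, where $\varphi^i_u\in H$ vanishes except on the members of $\mathcal U_{i-1}$ that avoid $u$. Then
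\begin{equation}\label{energy}
\sum_{u\in V_i}\|\varphi^i_u\|_2^2=O(n|\mathcal U_0|\Phi).
\end{equation}

We first prove \eqref{key1}. If $x(e)>0$, then $\nu(U_k)\ge\nu(U_0)+1$, and so $\Delta=\Delta^2$. With $w=x-1$ this gives
\begin{equation}\label{identity}
\E\Delta-\Phi=\E[w(e)\Delta^2]-\E[w(e)\Delta].
\end{equation}
Given $U_{i-1}$ and $e_i$, the other coordinates of $e$ are independent. They are uniform in $U_{i-1}\cap V_l$ for $l<i$, and in $V_l\setminus U_{i-1}$ for $l>i$. Thus $\E[w(e)\mid U_{i-1},e_i]$ is always $O(1)$ by (i). By Lemma \ref{lem-sample}, its absolute value is at most $\sqrt\eps$ with probability at least $1-n^{-10}$. Therefore
\[
|\E[w(e)\Delta_i]|+|\E[w(e)\Delta_i^2]|=O(\sqrt\eps\,\Phi+n^{-10}).
\]

It remains to treat the mixed terms. For fixed $e$, regard $\Delta_i$ as a function of $U$ that is zero unless $U\in\mathcal U_0$ and $U\cap e=\emptyset$. This function is $\prod_{l<i}A_{e_l}\prod_{l>i}P_{e_l}\,\varphi^i_{e_i}$. For $i<h$, the inner product of the functions belonging to $\Delta_i$ and $\Delta_h$ is
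\[
\Big\langle A_{e_i}^*\varphi^i_{e_i},\ \prod_{l\ne i,h}B^l_{e_l}\,\big(P_{e_h}\varphi^h_{e_h}\big)\Big\rangle,
\]
where $B^l$ equals $A^*A$ for $l<i$, $PA$ for $i<l<h$, and $P$ for $l>h$. The number of possible pairs $(U,e)$ is $\Theta(n^k|\mathcal U_0|)$. So Lemma \ref{lem-op}, (ii) and \eqref{energy} give $\E[w(e)\Delta_i\Delta_h]=O(\eps\Phi)$. Altogether the right-hand side of \eqref{identity} is $O(\sqrt\eps\,\Phi+n^{-10})$, which proves \eqref{key1}.

We turn to \eqref{key2}. For $W\in\mathcal U_1$ put $g(W)=\Pr(\nu(U_k)\ge a+1\mid U_1=W)$. Then
\[
\E[g(U_1)(1-g(U_1))]=\sum_{i\ge2}\E\Delta_i^2\le\Phi.
\]
Let $\eta=3^{-k}/K^2$, $\hw=\{W\in\mathcal U_1\colon\nu(W)=a,\ g(W)\le\eta\}$ and $\pi=|\hw|/|\mathcal U_1|$. The probability in \eqref{key2} is at most $\pi+\Phi/\eta$, so it suffices to bound $\pi$.

For each $W\in\hw$ fix a maximum matching of $\hg[W]$, and let $T(W)$ be the set of the $j$ vertices of $W\cap V_1$ that it misses. For $t\in V_1$, let $\tau_t\in H$ be the indicator of $\{W\in\hw\colon t\in T(W)\}$. Then $\sum_t\|\tau_t\|_2^2=j\pi|\mathcal U_1|$. For $Z=(z_2,\ldots,z_k)\in V_2\times\cdots\times V_k$ put
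\[
\zeta_Z=\sum_{i=2}^k\ \prod_{2\le l<i}A_{z_l}\prod_{l>i}P_{z_l}\,\varphi^i_{z_i}.
\]
For $W\in\mathcal U_1$ this sum telescopes to
\[
\zeta_Z(W)=\one[Z\cap W=\emptyset]\big(\one[\nu(W\cup Z)\ge a+1]-g(W)\big).
\]
In particular $\sum_Z\zeta_Z(W)=0$. We estimate
\[
\Sigma=n^{1-k}\sum_{t,Z}y(t,Z)\langle\tau_t,\zeta_Z\rangle
\]
in two ways. Replacing $y$ by $y-1$ does not change $\Sigma$. So Lemma \ref{lem-op}, (iii) and \eqref{energy} give
\[
\Sigma=O\big(\Lambda|\mathcal U_1|\sqrt{j\pi n\Phi}\big).
\]
For a lower bound, let $W\in\hw$ and $t\in T(W)$. If $x(t,Z)>0$ and $Z\cap W=\emptyset$, then the edge $(t,Z)$ extends the fixed matching, so $\nu(W\cup Z)\ge a+1$. Hence
\[
n^{1-k}\sum_Zy(t,Z)\zeta_Z(W)\ge\frac{n^{1-k}}K\sum_{Z\cap W=\emptyset}x(t,Z)-\eta K.
\]
The right-hand side is always at least $-1$. By Lemma \ref{lem-sample}, for all but $n^{-10}|\mathcal U_1|$ sets $W$ it is at least $(2/5)^{k-1}(1-\sqrt\eps)/K-\eta K\ge3^{-k}/K$. Thus
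\[
\Sigma\ge j|\mathcal U_1|\big(3^{-k}\pi/K-2n^{-10}\big).
\]
Comparing the two bounds gives $\pi=O(\Lambda^2n\Phi/j+n^{-10})$, and \eqref{key2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
For $0\le i\le k$, let $b_i(m,j)$ be the probability that $\nu(U)\le m-j$, where $U$ is a uniformly random set with $m-1$ vertices in each of $V_1,\ldots,V_i$ and $m$ vertices in each other part. Put $m_0=\lceil n/4\rceil$, and let $m_0\le m\le\lceil n/2\rceil$ and $1\le j\le n$. Since $\Phi\ge0$, \eqref{key1} gives
\begin{equation}\label{mono}
b_0(m,j)\le b_0(m-1,j)+O(n^{-10})=b_k(m,j+1)+O(n^{-10}).
\end{equation}

For $1\le i\le k$, apply Lemma \ref{lem-key} to the random set defining $b_i(m,\cdot)$, with $a=m-j$ and with $V_i$ in the role of $V_1$. Then
\[
\E\Delta=b_i(m,j+1)-b_i(m+1,j+1).
\]
If $\nu(U_k)\le a$, then either $\nu(U_1)\le a-1$ or $\nu(U_1)=\nu(U_k)=a$. So \eqref{key2} gives
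\[
b_i(m+1,j+1)\le b_{i-1}(m,j+1)+O\big((1+\Lambda^2n/j)\Phi+n^{-10}\big).
\]
Adding $\E\Delta$ to both sides and using \eqref{key1}, we obtain for some $C_1=C_1(k,K)$ that
\[
b_i(m,j+1)-b_{i-1}(m,j+1)\le C_1\Big(1+\frac{\Lambda^2n}j\Big)\big(b_i(m,j+1)-b_i(m+1,j+1)\big)+O(n^{-9}).
\]
Sum this over $i$. By \eqref{mono}, the left-hand side becomes at least $b_0(m,j)-b_0(m,j+1)-O(n^{-10})$. Now sum over $1\le j\le n$ and $m_0\le m\le n/2$. The left-hand side telescopes in $j$ and the right-hand side telescopes in $m$, so
\begin{equation}\label{total}
\sum_{m_0\le m\le n/2}b_0(m,1)\le C_1\sum_{i=1}^k\sum_{j=1}^n\Big(1+\frac{\Lambda^2n}j\Big)b_i(m_0,j+1)+o(1).
\end{equation}

By (ii), the sum of $x$ over a product of $k$ sets of size $j$ is at least $j^k-\eps n^{k-1}j$. For $j>\eps^{1/(k-1)}n$ this is positive, so a maximum matching of $\hg[U]$ cannot miss $j$ vertices of $U$ in every part. Hence $b_i(m_0,j+1)=0$ for these $j$. The right-hand side of \eqref{total} is therefore at most
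\[
kC_1\big(\eps^{1/(k-1)}n+\Lambda^2n(1+\log n)\big)+o(1)\le n/20,
\]
provided that $\eps$ is small. Thus $b_0(m,1)\le1/4$ for some $m_0\le m\le n/2$. By \eqref{mono}, both $b_0(\lfloor n/2\rfloor,1)$ and $b_0(\lceil n/2\rceil,1)$ are less than $1/2$.

Finally, choose $U$ at random with $\lfloor n/2\rfloor$ vertices in each part. With positive probability both $\hg[U]$ and $\hg[V\setminus U]$ have perfect matchings, and their union is a perfect matching of $\hg$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In this section $D\ge C\log n$ with $C$ large, and $d=D/(k-1)!$. Let $y\colon[n]^k\to\mathbb R$ equal $1/p$ on ordered edges and $0$ elsewhere. We first bound $\|y-1\|$, regarding the $k$ coordinates as disjoint copies of $[n]$. The proof is the argument of Kahn and Szemer\'edi \cite{FKS} (see also \cite{FO}), with an additional union bound over sign vectors.

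\begin{lem}\label{lem-spectral}
With high probability,
\begin{itemize}
\item[(P3)] all degrees of $\hk_p$ are $(1\pm0.01)d$, and $\|y-1\|\le\lambda$.
\end{itemize}
\end{lem}
\begin{proof}
The statement on degrees follows from Bernstein's inequality. Let $J$ be the indicator of the tuples with distinct entries. Then $\|J-1\|\le k^2/n$. So by symmetry and multilinearity it suffices to prove
\begin{equation}\label{form}
\Big|\sum_{v\in[n]^k}p\,(y(v)-J(v))\,\xi_1(v_1)\cdots\xi_k(v_k)\Big|=O(\sqrt D)
\end{equation}
for $\xi_3,\ldots,\xi_k\in\{\pm1\}^n$ and for $\xi_1,\xi_2$ in a $\frac14$-net of the unit sphere. There are $\eu^{O(n)}$ such choices.

Call a tuple \emph{light} if $|\xi_1(v_1)\xi_2(v_2)|\le\sqrt D/n$, and \emph{heavy} otherwise. The light tuples contribute a sum of independent centered variables of size $O(\sqrt D/n)$ and total variance $O(D/n)$. By Bernstein's inequality and the union bound, w.h.p.\ this is $O(\sqrt D)$ for all choices. On the heavy tuples, the term $pJ$ contributes at most $pn^{k-2}\cdot n/\sqrt D=\sqrt D$ in absolute value.

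It remains to bound the contribution of the heavy ordered edges. For nonempty $S,T\subset[n]$, let $M=M(S,T)$ be the number of ordered edges with $v_1\in S$ and $v_2\in T$. Put $\rho=Mn/(D|S||T|)$ and $w=\eu n/|T|$. Apply \eqref{chernoff} to $M/k!$. For a given value of $|T|$ there are at most $w^{2|T|}$ pairs with $|S|\le|T|$. So w.h.p.\ all pairs with $|S|\le|T|$ satisfy
\begin{equation}\label{disc}
\rho\le\eu^2\qquad\text{or}\qquad M\log\rho\le6k!\,|T|\log w.
\end{equation}
Round the nonzero entries of $|\xi_1|$ and $|\xi_2|$ up to powers of $2$, and let $S_a$ and $T_b$ be the level sets with values $a$ and $b$. Put $\sigma_a=a^2|S_a|$ and $\tau_b=b^2|T_b|$, so that $\sum\sigma_a\le4$ and $\sum\tau_b\le4$. Write $g=abn/\sqrt D$ and $r=a/(b\sqrt D)$. We must show that the numbers
\[
X_{ab}=ab\,M(S_a,T_b)/\sqrt D=\sigma_a\tau_b\rho/g
\]
with $g\ge1$ have a bounded sum. By symmetry we may restrict to $|S_a|\le|T_b|$.

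The terms with $\rho\le\eu^2g$ sum to $O(1)$. The degree bound gives $M\le2D|S_a|$, that is, $X_{ab}\le2\sigma_a/r$. So the terms with $r\ge1$ also sum to $O(1)$, by a geometric series in $b$. For the remaining terms $r<1$, and \eqref{disc} gives $X_{ab}=O(\tau_br\log w/\log\rho)$. Those with $\rho\ge w^{1/4}$ sum to $O(1)$, by a geometric series in $a$. For the others we have $g<w^{1/4}$ and $\tau_br=\eu g/w$. Their sum over $a$ is thus $O(w^{-3/4}\log w)=O(w^{-1/2})=O(1/(b\sqrt n))$. Since $b^2n=g/r>1$, the sum over $b$ is $O(1)$. This proves \eqref{form}.
\end{proof}

From now on we assume (P3) as well.

\begin{lem}\label{lem-pm}
For every $\gamma>0$ there is $\eta>0$ such that the following holds if $C$ and $n$ are large. Let $U\subset[n]$ satisfy $|U|\ge n/2$ and $k\mid|U|$. Suppose that $\hg\subset\hk_p[U]$, that $|\hk_p[U]\setminus\hg|\le\eta Dn$, and that every vertex of $U$ has degree at least $\gamma D$ in $\hg$. Then $\hg$ has a perfect matching.
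\end{lem}
\begin{proof}
Assign the vertices of $U$ to $V_1,\ldots,V_k$ independently and uniformly, and call an edge \emph{crossing} if it meets every part. By (P3), the codegrees of a given vertex have sum of squares $O(D^2(\lambda^2+1/n))$. So by the bounded differences inequality, with probability $1-o(n^{-k})$ every vertex lies in at least $k^{-k}\gamma D$ crossing edges of $\hg$. Hence there is such a partition in which all parts have size $N=|U|/k$.

Restrict $y$ to $V_1\times\cdots\times V_k$, and compute $d_w$ and $\|w\|$ with respect to $N$. Let $g$ equal $1/p$ on the crossing edges of $\hg$ and $0$ elsewhere. With $K=\max\{k^k/\gamma,\,2(2k)^{k-1}\}$ we have
\[
1/K\le d_g(v)\le d_y(v)\le K,\qquad\|y-1\|\le K\lambda.
\]
Take $\eps=\eps(k,K)$ from Theorem \ref{thm:main-3}, then $\eta$ small, and then $C$ large. Condition (iii) of that theorem holds. We obtain $x$ by correcting the degrees of $g$.

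We have $\sum_v(d_y(v)-1)^2\le kK^2\lambda^2N$ and $\sum_v(d_y(v)-d_g(v))=O(\eta n)$. So the set $B_0=\{v\colon|d_g(v)-1|>\eps/2\}$ has size at most $\sqrt\eta\,n$. Put $\zeta=\eps/K^2$. Start with $B=B_0$, and repeatedly add to $B$ a vertex of $U\setminus B$ that lies in more than $\zeta D$ edges meeting $B$. Each edge is counted at most $k$ times in this process, so by Fact \ref{fact} it stops with $|B|\le2|B_0|$.

By Fact \ref{fact} with $X=\emptyset$, every nonempty $B'\subset B$ has a vertex that lies in at most $\zeta D$ edges containing another vertex of $B'$. So we can order $B$ in such a way that each vertex lies in at most $\zeta D$ edges containing an earlier vertex. Put $x(e)=g(e)/d_g(v)$ if $v$ is the first vertex of $B$ in $e$, and $x(e)=g(e)$ if $e\cap B=\emptyset$.

Then $0\le x\le Ky$. On all but $\zeta D$ of the edges through a vertex $v$, the function $x$ agrees with $g/d_g(v)$ if $v\in B$, and with $g$ if $v\notin B$. The exceptional edges change $d_x(v)$ by at most $\zeta DK/(pN^{k-1})\le\eps/2$. This proves (i).

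For (ii), note that $|x-y|\le Ky$, and that $x\ne y$ on only $O(\sqrt\eta\,Dn)$ edges. Let $R=8K/\eps$. Split each of the two unit vectors in the definition of $\|x-y\|$ into its entries of absolute value at most $R/\sqrt N$ and the rest. The product of the two small parts contributes $O(R^2K\sqrt\eta)$. Each large part has $\ell^1$-norm at most $\sqrt N/R$. After bounding $|x-y|$ by $Ky$, we see that it contributes at most $K(\|y-1\|+1/R)$. Hence
\[
\|x-1\|\le K\lambda+O(R^2K\sqrt\eta)+2K(K\lambda+1/R)\le\eps.
\]
Theorem \ref{thm:main-3} now gives a perfect matching in $\hg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With high probability $\hk_p$ satisfies (P1), (P2) and (P3), and the rest of the proof is deterministic. Put $\gamma=4^{-k}/k!$ and $\theta=1/(100k)$. Choose $\eps$ small in terms of $k$, then $\delta$ small, and then $C$ large. Let $\hf$ be $s$-extremal. By Lemmas \ref{lem-stab} and \ref{lem-cover}, we may assume that (b) holds. Since $k\beta<1$, we have
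\begin{equation}\label{density}
k\beta\ge(k\beta)^{k-1}=\frac{1-(1-\beta)^k}{k\beta}\ge\frac{1-\eu^{-k\beta}}{k\beta}\ge1-\frac1\eu>0.63.
\end{equation}

For disjoint sets $U$ and $S$, let $\hf_0$ be the family of edges of $\hf$ that avoid $S$ and are not contained in $U$. Choose $U$ and $S$ to minimize
\[
|\hf_0|+\gamma D|U|+2\gamma D|S|,
\]
and put $r=|S|$. By deleting a vertex from $U$, moving a vertex from $S$ to $U$, or moving a vertex into $S$, we find that
\begin{itemize}
\item[(i)] each $v\in U$ lies in at least $\gamma D$ edges of $\hf[U]$,
\item[(ii)] each $v\in S$ lies in at least $\gamma D$ edges $E\in\hf$ with $E\cap S=\{v\}$ and $|E\cap U|\le k-2$, and
\item[(iii)] $\hf_0$ has maximum degree at most $2\gamma D$.
\end{itemize}
Comparison with the pair $(U_0,\emptyset)$ gives $|\hf_0|+\gamma D(|U|+2r)\le\delta Dn+\gamma D|U_0|$. By \eqref{density}, this implies $|U_0\setminus S|\ge n/4$. With $Y=U_0\setminus(U\cup S)$ it also implies
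\[
|\hf_0|+\gamma D(|U\setminus U_0|+r)\le\delta Dn+\gamma D|Y|.
\]
By (P1) and (b), at least $4\gamma D|Y|-2\delta Dn$ edges of $\hf[U_0\setminus S]$ meet $Y$, and all of them belong to $\hf_0$. Therefore
\begin{equation}\label{close}
r+|U\triangle U_0|=O(\delta n).
\end{equation}

We now build a large matching in $\hf$. Let $M$ be a matching in $\hf_0$ of size $q=\min\{\nu(\hf_0),\lfloor\eps n\rfloor\}$. By Lemma \ref{lem-stars}, there is a matching $M'$ of edges as in (ii) that avoids $V(M)$ and has size $r'$ with $r-\theta kq\le r'\le r$. Let $X=V(M\cup M')$.

Starting from $\hf[U\setminus X]$, repeatedly delete a vertex of degree less than $\gamma D/2$. By (i), each deleted vertex lies in at least $\gamma D/2$ edges that contain a vertex of $X$ or an earlier deleted vertex. So by Fact \ref{fact}, at most $\theta|X|\le\theta k(q+r)$ vertices are deleted. Delete at most $k-1$ further vertices to obtain a set $U'$ of size divisible by $k$. Since codegrees are at most $3\lambda D$, the minimum degree of $\hf[U']$ is at least $\gamma D/4$. By (b) and \eqref{close}, we have $|U'|\ge n/2$ and $|\hk_p[U']\setminus\hf|=O(\delta Dn)$. Thus $\hf[U']$ has a perfect matching by Lemma \ref{lem-pm}.

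Each edge of $M$ has at most $k-1$ vertices in $U$, and each edge of $M'$ has at most $k-2$. Hence
\[
ks\ge k(q+r')+|U'|\ge|U|+q+2r'-\theta k(q+r)-(k-1).
\]
Writing $a=k(s+1)-1-|U|$, we obtain
\begin{equation}\label{room}
a\ge0.97(q+2r).
\end{equation}
By \eqref{close}, $a=O(\delta n)$, so $q=\nu(\hf_0)$. Then (iii) gives $|\hf_0|\le2k\gamma Dq\le dq/2$. By (P3) and \eqref{room},
\begin{equation}\label{upper}
|\hf|\le|\hk_p[U]|+1.01dr+dq/2\le|\hk_p[U]|+0.53\,da.
\end{equation}

Finally we compare $\hf$ with a family of the form \eqref{clique}. Let $W=[n]\setminus U$. Then $|W|>a$, because $n\ge k(s+1)$. The set $W\times[n]^{k-1}$ contains at least $0.99D|W|$ ordered edges. It is the disjoint union of $W\times U^{k-1}$ and the sets $W\times U^{i-2}\times W\times[n]^{k-i}$ for $2\le i\le k$. By (P3), the number of ordered edges in each of the latter sets is within $\lambda D|W|$ of $p$ times its size. So by (b), \eqref{density} and \eqref{close}, the number of ordered edges in $W\times U^{k-1}$ is at least
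\[
\big((|U|/n)^{k-1}-0.01-k\lambda\big)D|W|\ge0.6D|W|.
\]
That is, at least $0.6d|W|$ edges have exactly one vertex in $W$. By averaging, we can add $a$ vertices of $W$ to $U$ to obtain a set $Q$ of size $k(s+1)-1$ with
\[
|\hk_p[Q]|\ge|\hk_p[U]|+0.6\,da.
\]
Since $\hf$ is extremal, \eqref{upper} forces $a=0$. By \eqref{room}, $q=r=0$. Thus $|U|=k(s+1)-1$ and $\hf=\hk_p[U]$, which proves the theorem.
\end{proof}

\end{document}
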